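\documentclass[12pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{lmodern}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\divx}{\mathrm{div}_{\boldsymbol{x}}}
\newcommand{\divq}{\mathrm{div}_{\boldsymbol{q}}}
\newcommand{\nabx}{\nabla_{\boldsymbol{x}}}
\newcommand{\nabq}{\nabla_{\boldsymbol{q}}}
\newcommand{\them}{\theta_{\mathrm{min}}}
\newcommand{\bAA}{\mathbb{A}}
\newcommand{\bDD}{\mathbb{D}}
\newcommand{\bII}{\mathbb{I}}
\newcommand{\bMM}{\mathbb{M}}
\newcommand{\bSS}{\mathbb{S}}
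\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{A short proof of weak sequential stability for a nonisothermal kinetic model of dilute polymeric fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the incompressible Navier--Stokes equations coupled to a Fokker--Planck equation for finitely extensible dumbbells and to an equation for the absolute temperature. Bul\'{\i}\v{c}ek, M\'alek and S\"uli showed that smooth solutions of this system with convergent data have a subsequence that converges to an energy-dissipative weak solution, whose temperature obeys a renormalized variational inequality. We give a short, self-contained proof of their theorem. The trace of the polymeric stress is shown to control the gradient of the probability density in $L^1$, up to the singular boundary of the configuration domain and at all temperatures. Compactness of all three unknowns then follows from the Aubin--Lions--Simon lemma. Compensated compactness, higher integrability of the density, Maxwellian weights and boundary traces are not needed.
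\end{abstract}

\section{Introduction}

Kinetic theory represents a dilute polymer solution as a viscous solvent carrying elastic dumbbells, whose distribution solves a Fokker--Planck equation; see Bird et al.~\cite{Bird}. At constant temperature the large-data theory of such models is well developed. For finitely extensible springs, global weak solutions were constructed by Barrett and S\"uli \cite{BS} with centre-of-mass diffusion and by Masmoudi \cite{Mas} without it; see also \cite{BMS13} for implicitly constituted solvents and \cite{FLS} for compressible ones. Variable temperature has been treated for Newtonian fluids (cf.~\cite{Fei,BFM}) and for macroscopic viscoelastic models (see \cite{BLW} for a recent example). A thermodynamically consistent nonisothermal kinetic model was derived by Dostal\'{\i}k et al.~\cite{DMPS}, and Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BMS} proved that its incompressible version is weakly sequentially stable. Theirs is the only proof of that theorem known to us.

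The main difficulty is that the spring force blows up at the boundary of the configuration domain $D$, while the temperature $\theta$ has no upper bound. In \cite{BMS} the configurational gradient of the probability density $\varphi$ is estimated on compact subsets of $D$, and on sets where $\theta$ is bounded. Strong convergence of $\varphi$ is obtained from the div-curl lemma in $2d+1$ variables. This requires local higher integrability of each component of the Fokker--Planck flux, a truncation of $\varphi$, and an exhaustion of $D$. The stress is then identified with the help of temperature-dependent Maxwellian weights, and a trace lemma disposes of the boundary integrals.

The aim of this paper is to prove the same theorem without these tools. The argument has three ingredients.
\begin{itemize}
\item The entropy production controls the configurational flux $\bJ=\theta\nabq\varphi+\varphi\bF$, where $\bF$ is the spring force. Since the singular part of $\bF$ points outwards, the moment $\int_D\bJ\cdot\bq\dd\bq$ controls the two summands of $\bJ$ \emph{separately} in $L^1(D)$. Hence $\varphi$ is bounded in $L^1(0,T;W^{1,1}(\Omega\times D))$, and the standard compactness lemma applies on the whole domain.
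\item One two-sided pointwise estimate of the heat source gives the minimum principle for $\theta$, the compactness of $\theta$, and all the information needed near $\partial D$.
\item The entropy production is a sum of four squares. Each diffusive flux is one of the four square roots multiplied by a coefficient that converges strongly in $L^2$. All these fluxes are therefore identified at once.
\end{itemize}

Several ideas are borrowed. Rewriting the Kramers stress by partial integration is standard in the isothermal theory \cite{BS} and is used in \cite{BMS} to bound the stress. An isothermal estimate of $\int_D\varphi|\bF|\dd\bq$ by the dissipation was obtained by Masmoudi \cite{Mas} from a Hardy-type inequality. Compactness of the density was proved in \cite{BS,FLS} by Dubinski\u{\i}'s nonlinear variant of the Aubin--Lions lemma. One-sided passage to the limit in a temperature equation goes back to \cite{Fei,BFM}. From \cite{BMS} we keep the exponential barrier for $\theta$, the interpolation exponents, the truncation of $\theta$, and the use of Fatou's lemma in the heat source. No result of \cite{BMS} is used.

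\section{Formulation of the model}\label{sec:model}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, let $Q:=(0,T)\times\Omega$, and let $D\subset\mathbb{R}^d$ be the open ball of radius $\sqrt b$ about the origin. The unknowns are the velocity $\bv(t,\bx)$, the temperature $\theta(t,\bx)$ and the probability density $\varphi(t,\bx,\bq)$. Given spring potentials $\cU_e(\bq)=U_e(|\bq|^2/2)$ and $\cU_\eta(\bq)=U_\eta(|\bq|^2/2)$, put
\[
\bF:=\nabq\cU_e+\theta\nabq\cU_\eta,\qquad \bJ:=\theta\nabq\varphi+\varphi\bF,\qquad
\varrho:=\int_D\varphi\dd\bq,\qquad \bMM:=\int_D(\nabq\cU_\eta\otimes\bq)\varphi\dd\bq .
\]
With $\bDD(\bv)$ the symmetric part of $\nabx\bv$, the stress and the heat source are
\begin{align}
\bSS&:=2\nu(\theta)\bDD(\bv)+\int_D(\bF\otimes\bq)\varphi\dd\bq,\nonumber\\
\sigma&:=2\nu(\theta)|\bDD(\bv)|^2+\theta\,\bDD(\bv):\bMM+4\int_D\bJ\cdot\nabq\cU_e\dd\bq.\label{sigma}
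\end{align}

\noindent\textbf{The initial-boundary-value problem.} The system of \cite{BMS} reads
\begin{alignat}{2}
\divx\bv=0,\qquad \partial_t\bv+\divx(\bv\otimes\bv-\bSS)+\nabx(\mathrm{p}+2\theta\varrho)&=\bff&\quad&\text{in }Q,\label{NS}\\
\partial_t\theta+\divx\big(\bv\theta-\kappa(\theta)\nabx\theta\big)&=\sigma&&\text{in }Q,\label{heat}\\
\partial_t\varphi+\divx(\bv\varphi-\theta\nabx\varphi)+\divq\big((\nabx\bv)\bq\varphi-4\bJ\big)&=0&&\text{in }Q\times D,\label{FP}
\end{alignat}
where $\mathrm p$ is the pressure. The velocity vanishes on $\partial\Omega$, the fluxes in \eqref{heat} and \eqref{FP} have zero normal component on $\partial\Omega$ and $\partial D$, and $(\bv,\theta,\varphi)=(\bv_0,\theta_0,\varphi_0)$ at $t=0$.

Write $L^2_{0,\mathrm{div}}$ and $W^{1,r}_{0,\mathrm{div}}$ for the closures in $L^2(\Omega)$ and $W^{1,r}(\Omega)$ of the smooth, compactly supported, solenoidal fields. Let $\mathcal H(s):=s-1-\log s$ and $\mathcal F(s):=s(\log s-1)+1$, with $\mathcal F(0)=1$; both functions are nonnegative. For fixed positive constants $\them$ and $N$, the data are required to satisfy
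\begin{equation}\label{data}
\begin{gathered}
\bff\in L^2(Q),\qquad \bv_0\in L^2_{0,\mathrm{div}},\qquad \them\le\theta_0\in L^1(\Omega),\\
\varphi_0\ge0,\qquad \int_D\varphi_0\dd\bq\le N,\qquad \cU_e\varphi_0,\ \mathcal F(\varphi_0)\in L^1(\Omega\times D).
\end{gathered}
\end{equation}

\noindent\textbf{Hypotheses on the material functions.} The functions $\nu$ and $\kappa$ are continuous on $[0,\infty)$, and for some positive constants $c$, $C$,
\[
c\le\nu(s)\le C,\qquad c(1+s^\beta)\le\kappa(s)\le C(1+s^\beta),\qquad\text{where }\beta>\tfrac56 .
\]
The functions $U_e\in C^2([0,b/2))$ and $U_\eta\in C^1([0,b/2])$ are nonnegative, $U_e'\ge0$, and
\begin{equation}\label{U}
U_e(s)\to\infty,\qquad U_e'(s)\to\infty,\qquad U_e''(s)/U_e'(s)^2\to0\qquad\text{as }s\to(b/2)_- .
\end{equation}
All of this is contained in the hypotheses of \cite[Theorem 1]{BMS}. We have $\nabq\cU_e=U_e'\bq$ and $\Delta_{\bq}\cU_e=dU_e'+|\bq|^2U_e''$, and both are bounded away from $\partial D$. Consequently, for every $\varepsilon>0$,
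\begin{equation}\label{U2}
|\nabq\cU_e|\le C(1+\bq\cdot\nabq\cU_e),\qquad
|\nabq\cU_e|+|\Delta_{\bq}\cU_e|\le\varepsilon|\nabq\cU_e|^2+C_\varepsilon\qquad\text{in }D.
\end{equation}

\noindent\textbf{Smooth solutions.} The energy and the entropy production are
\begin{align*}
\mathcal E(t)&:=\int_\Omega\Big(\tfrac12|\bv|^2+\mathcal H(\theta)+\int_D\big[(\cU_e+\cU_\eta)\varphi+\mathcal F(\varphi)\big]\dd\bq\Big)\dd\bx,\\
\xi&:=\frac{2\nu(\theta)|\bDD(\bv)|^2}{\theta}+\frac{\kappa(\theta)|\nabx\theta|^2}{\theta^2}+\int_D\Big(\frac{\theta|\nabx\varphi|^2}{\varphi}+\frac{4|\bJ|^2}{\theta\varphi}\Big)\dd\bq,
\end{align*}
with $0/0:=0$ and $a/0:=\infty$ for $a>0$. With $\mathcal E_0$ the energy of the initial data, the energy inequality is
\begin{equation}\label{EI}
\mathcal E(t)+\int_0^t\!\!\int_\Omega\xi\le\mathcal E_0+\int_0^t\!\!\int_\Omega\bff\cdot\bv\qquad\text{for a.e. }t\in(0,T).
\end{equation}
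Here and below we omit the differentials when the domain of integration determines them.

As in \cite{BMS}, a \emph{smooth solution} is a classical solution of the initial-boundary-value problem with $\bv,\theta\in C^{1,2}([0,T]\times\overline\Omega)$ and $\varphi\in C^{1,2,2}([0,T]\times\overline\Omega\times\overline D)$, for which the term
\[
Y:=\int_D|\nabq\cU_e|^2\varphi\dd\bq
\]
occurring in $\sigma$ is finite, and which satisfies \eqref{EI}. (The statement in \cite{BMS} asks for equality in \eqref{EI}.) The signs $\varphi\ge0$ and $\theta>0$ a.e.\ are presupposed by \eqref{EI}. The boundary conditions will be used only to test the equations without producing boundary terms.

Section \ref{sec:est} contains the estimates for smooth solutions. In Section \ref{sec:stab} we define weak solutions, state the theorem and prove it.

\section{A priori estimates}\label{sec:est}

We begin with two lemmas that involve the variable $\bq$ only. The first uses the potential itself as a cutoff function.

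\begin{lemma}\label{lem:ibp}
If $\bG\in W^{1,1}_{\mathrm{loc}}(D;\mathbb{R}^d)$ and both $\divq\bG$ and $\bG\cdot\nabq\cU_e$ belong to $L^1(D)$, then $\int_D\divq\bG=0$.
\end{lemma}

\noindent\textit{Proof.} The functions $\chi_j:=\max\{1-\cU_e/j,0\}$ are Lipschitz continuous, have compact support in $D$, and increase to $1$. Moreover, $|\int_D\chi_j\,\divq\bG|\le j^{-1}\int_D|\bG\cdot\nabq\cU_e|\to0$. \hfill$\Box$

\medskip
Define $V(s,\bq):=|\nabq\cU_e|^2+s\,(\nabq\cU_\eta\cdot\nabq\cU_e-\Delta_{\bq}\cU_e)$. Since $\nabq\cU_\eta$ is bounded, the second inequality in \eqref{U2}, with $\varepsilon$ a small multiple of $1/k$, gives
\begin{equation}\label{V}
V(s,\bq)\ge\tfrac12|\nabq\cU_e|^2-C_k\,s\qquad\text{for }0<s\le k,\ \bq\in D.
\end{equation}
The next lemma does not use the differential equations. We can therefore apply it both to smooth solutions and to their limit.

\begin{lemma}\label{lem:key}
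Let $(t,\bx)$ be a point at which $\theta>0$, $0\le\varphi(t,\bx,\cdot)\in W^{1,1}_{\mathrm{loc}}(D)$, $\varrho\le N$, and $\xi$ and $Y$ are finite. Then, at this point,
\begin{gather}
\int_D(\bF\otimes\bq)\varphi=\int_D\bJ\otimes\bq+\theta\varrho\,\bII,\qquad
\int_D\bJ\cdot\nabq\cU_e=\int_DV(\theta,\bq)\varphi,\label{ids}\\
|\bDD(\bv)|+|\bSS|+\int_D\big(|\bJ|+\theta|\nabx\varphi|+\theta|\nabq\varphi|\big)\le C\big(1+\theta+\sqrt{\theta\xi}\,\big).\label{major}
\end{gather}
If in addition $\theta\le k$, then
\begin{equation}\label{source}
\sigma\ge-C_k\theta\qquad\text{and}\qquad Y+|\sigma|\le C_k(1+\xi),
\end{equation}
and the upper bound holds for each of the three terms of \eqref{sigma} separately. The constants depend only on the material functions and $N$, and $C_k$ also on $k$.
\end{lemma}

\noindent\textit{Proof.} The definition of $\xi$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
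|\bDD(\bv)|+\int_D\big(|\bJ|+\theta|\nabx\varphi|\big)\le C\sqrt{\theta\xi},\qquad
\int_D|\bJ|\,|\nabq\cU_e|\le\sqrt{\theta\xi Y}.
\end{equation}
As $Y<\infty$, it follows that $\theta\nabq\varphi=\bJ-\varphi\bF$ is integrable with the weight $1+|\nabq\cU_e|$. By \eqref{U2}, $\varphi\Delta_{\bq}\cU_e$ is integrable as well. Lemma \ref{lem:ibp} thus applies to $\bG=\varphi q_j\boldsymbol{e}_i$ and to $\bG=\varphi\nabq\cU_e$, and yields
\[
\int_D\nabq\varphi\otimes\bq=-\varrho\,\bII,\qquad\int_D\nabq\varphi\cdot\nabq\cU_e=-\int_D\varphi\,\Delta_{\bq}\cU_e.
\]
By the definition of $\bJ$, these are the identities \eqref{ids}.

Taking the trace of the first identity in \eqref{ids}, we find
\[
\int_D\varphi\,\bq\cdot\nabq\cU_e=\int_D\bJ\cdot\bq+d\,\theta\varrho-\theta\int_D\varphi\,\bq\cdot\nabq\cU_\eta\le C\big(\theta+\sqrt{\theta\xi}\,\big).
\]
By the first inequality in \eqref{U2}, $\int_D\varphi|\bF|\le C(1+\theta+\sqrt{\theta\xi})$. Together with \eqref{CS} and $\theta|\nabq\varphi|\le|\bJ|+\varphi|\bF|$, this proves \eqref{major}.

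Now let $\theta\le k$. The second identity in \eqref{ids}, combined with \eqref{V} and \eqref{CS}, shows that
\[
\tfrac12Y-C_k\theta\le\int_D\bJ\cdot\nabq\cU_e\le\sqrt{k\xi Y}.
\]
Since $Y$ is finite, $Y\le C_k(1+\xi)$. The last term of \eqref{sigma} therefore lies between $-C_k\theta$ and $C_k(1+\xi)$. As $|\bMM|\le C$, Young's inequality gives $|\theta\,\bDD(\bv):\bMM|\le2\nu(\theta)|\bDD(\bv)|^2+C\theta^2$. Finally, $2\nu(\theta)|\bDD(\bv)|^2\le\theta\xi$, and \eqref{source} follows. \hfill$\Box$

\medskip
In the rest of this section $(\bv,\theta,\varphi)$ is a smooth solution with data \eqref{data}. Constants may also depend on $\Omega$, $T$, $\them$ and an upper bound for $\mathcal E_0+\|\bff\|_{L^2(Q)}$. We fix the exponents
\begin{equation}\label{exps}
m:=\beta+\frac23>\frac32,\qquad p:=\frac{2m}{m+1}=2-\frac{6}{5+3\beta}\in\Big(\frac65,2\Big),\qquad r:=\frac{5p}{6}\in(1,p).
\end{equation}

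\noindent\textbf{Step 1.} Gronwall's lemma applied to \eqref{EI}, and the inequality $s\le2\mathcal H(s)+2$, give
\begin{equation}\label{energy}
\operatorname*{ess\,sup}_{0<t<T}\big(\|\bv(t)\|_{L^2(\Omega)}+\|\theta(t)\|_{L^1(\Omega)}\big)+\int_Q\xi\le C.
\end{equation}
Integration of \eqref{FP} over $D$ gives $\partial_t\varrho+\divx(\bv\varrho-\theta\nabx\varrho)=0$, with zero normal flux. Testing this with $\max\{\varrho-N,0\}$ shows that $\varrho\le N$. Lemma \ref{lem:key} is now available a.e.\ in $Q$. In particular, $\sigma\in L^1(Q)$, because a smooth $\theta$ is bounded.

\medskip
\noindent\textbf{Step 2.} Let $\alpha$ be the constant $C_k$ of \eqref{source} for $k=\them$, and put $u:=\theta-\them\mathrm e^{-\alpha t}$. On the set $\{u<0\}$ we have $\theta<\them$, and so
\[
\partial_tu+\divx\big(\bv u-\kappa(\theta)\nabx u\big)=\sigma+\alpha\them\mathrm e^{-\alpha t}\ge-\alpha u\ge0
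\]
there. Testing with $\min\{u,0\}$, which vanishes at $t=0$, gives $u\ge0$. Thus
\begin{equation}\label{min}
\theta\ge\theta_*:=\them\mathrm e^{-\alpha T}>0,
\end{equation}
and $\theta_*$ does not depend on the solution.

\medskip
\noindent\textbf{Step 3.} We have $|\nabx\theta^{\beta/2}|^2+|\nabx\log\theta|^2\le C\xi$. By \eqref{energy} and Chebyshev's inequality, $\theta(t,\cdot)^{\beta/2}\le C$ on at least half of $\Omega$. Poincar\'e's inequality for $\max\{\theta^{\beta/2}-C,0\}$ therefore bounds $\theta^{\beta/2}$ in $L^2(0,T;W^{1,2}(\Omega))$. By \eqref{min}, the same bound holds for $\log\theta$. H\"older's and Sobolev's inequalities now give
\begin{equation}\label{thetam}
\int_Q\theta^m\le\int_0^T\|\theta\|_{L^1(\Omega)}^{2/3}\,\|\theta^{\beta/2}\|_{L^6(\Omega)}^2\dd t\le C.
\end{equation}

\noindent\textbf{Step 4.} Since $\frac1p=\frac12+\frac1{2m}$ and $p<m$, the right-hand side of \eqref{major} is bounded in $L^p(Q)$. Korn's inequality and \eqref{min} then yield
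\begin{equation}\label{grad}
\|\nabx\bv\|_{L^p(Q)}+\|\bSS\|_{L^p(Q)}+\int_{Q\times D}\big(|\bJ|+\theta|\nabx\varphi|+|\nabx\varphi|+|\nabq\varphi|\big)\le C.
\end{equation}
Also, by H\"older's and Sobolev's inequalities,
\[
\int_Q|\bv|^{2r}\le\int_0^T\|\bv\|_{L^2(\Omega)}^{2p/3}\,\|\bv\|^p_{L^{3p/(3-p)}(\Omega)}\dd t\le C.
\]
Hence $\bv\otimes\bv-\bSS$ is bounded in $L^r(Q)$, and \eqref{NS} gives, with $r':=r/(r-1)$,
\begin{equation}\label{vt}
\|\partial_t\bv\|_{L^r(0,T;(W^{1,r'}_{0,\mathrm{div}})^*)}\le C.
\end{equation}

\section{Weak sequential stability}\label{sec:stab}

For $k>0$ and $s\ge0$ let $T_k(s):=\min\{s,k\}$. The value $T_k'(k)$ may be any number in $[0,1]$.

\begin{definition}[Weak solution]\label{def}
Let the data satisfy \eqref{data}, and let $m,p,r$ be given by \eqref{exps}. An energy-dissipative weak solution is a triple $(\bv,\theta,\varphi)$, with $\theta>0$ and $\varphi\ge0$, such that
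\begin{itemize}
\item $\bv\in L^\infty(0,T;L^2_{0,\mathrm{div}})\cap L^p(0,T;W^{1,p}_{0,\mathrm{div}})$ and $\partial_t\bv\in L^r(0,T;(W^{1,r'}_{0,\mathrm{div}})^*)$;
\item $\theta\in L^m(Q)$, \ $\theta,\log\theta\in L^\infty(0,T;L^1(\Omega))$, and $\theta^{\beta/2},\log\theta\in L^2(0,T;W^{1,2}(\Omega))$;
\item $\mathcal F(\varphi),\,\cU_e\varphi\in L^\infty(0,T;L^1(\Omega\times D))$ and $\partial_t\varphi\in[C([0,T];C^1(\overline{\Omega\times D}))]^*$;
\item $\xi\in L^1(Q)$, $\bSS-2\theta\varrho\,\bII\in L^p(Q)$, and \eqref{EI} holds;
\end{itemize}
and such that
\begin{gather}
-\int_Q\bv\cdot\partial_t\bw+\int_Q(\bSS-\bv\otimes\bv):\nabx\bw=\int_\Omega\bv_0\cdot\bw(0)+\int_Q\bff\cdot\bw,\label{wNS}\\
-\int_{Q\times D}\Big[\varphi\,\partial_t\zeta+(\bv\varphi-\theta\nabx\varphi)\cdot\nabx\zeta+\big((\nabx\bv)\bq\varphi-4\bJ\big)\cdot\nabq\zeta\Big]=\int_{\Omega\times D}\varphi_0\,\zeta(0),\label{wFP}\\
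-\int_Q\Big[h(\theta)\,\partial_t\psi+\big(\bv h(\theta)-\kappa(\theta)\nabx h(\theta)\big)\cdot\nabx\psi\Big]\ge\int_\Omega h(\theta_0)\psi(0)+\int_Qh'(\theta)\,\sigma\psi\label{wheat}
\end{gather}
for all $\bw\in C^1_0([0,T);W^{1,r'}_{0,\mathrm{div}})$, all $\zeta\in C^1_0([0,T);C^1(\overline{\Omega\times D}))$, all nonnegative $\psi\in C^1_0([0,T);W^{1,z}(\Omega))$ with $z>d$, and $h=T_k$ for every $k>0$.
\end{definition}

\begin{theorem}[Bul\'{\i}\v{c}ek, M\'alek and S\"uli]\label{thm}
Let $(\bv^n,\theta^n,\varphi^n)$, $n\ge1$, be smooth solutions whose data satisfy \eqref{data} with the same $\them$ and $N$. Suppose that $\bff^n\to\bff$ and $\bv_0^n\to\bv_0$ in $L^2$, and that
\[
\theta_0^n\to\theta_0,\qquad\varphi_0^n\to\varphi_0,\qquad\cU_e\varphi_0^n\to\cU_e\varphi_0,\qquad\mathcal F(\varphi_0^n)\to\mathcal F(\varphi_0)\qquad\text{in }L^1.
\]
Then, along a subsequence,
\begin{equation}\label{strong}
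\bv^n\to\bv\ \text{ in }L^2(Q),\qquad\theta^n\to\theta\ \text{ in }L^1(Q),\qquad\varphi^n\to\varphi\ \text{ in }L^1(Q\times D),
\end{equation}
where $(\bv,\theta,\varphi)$ is an energy-dissipative weak solution with data $(\bff,\bv_0,\theta_0,\varphi_0)$.
\end{theorem}

\begin{remark}\rm
This is Theorem 1 of \cite{BMS}. We have made explicit the extraction of a subsequence and the uniformity of $N$, both of which are used in the proof given there. We have also corrected three misprints in the definition of weak solution. The truncation $T_k$ is a minimum rather than a maximum. The factor $4$ of \eqref{sigma} must appear in \eqref{wheat}, as it does in the temperature equation. The Sobolev exponent of the test functions $\bw$ is the conjugate of the time exponent of $\partial_t\bv$.
\end{remark}

The only compactness result in time that we need is the following form of the Aubin--Lions lemma, due to Simon \cite[Corollary 4]{Simon}.
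\begin{quote}\it
Let $E_0\subset E\subset E_1$ be continuously embedded Banach spaces, the first embedding being compact, and let $1\le a<\infty$. A sequence that is bounded in $L^a(0,T;E_0)$, with time derivatives bounded in $L^1(0,T;E_1)$, is relatively compact in $L^a(0,T;E)$.
\end{quote}
Let $O$ be $\Omega$ or $\Omega\times D$. The choice $E_0=W^{1,1}(O)$, $E=L^1(O)$, $E_1=W^{-(d+2),2}(O)$ gives the following special case.
\begin{quote}
(S) \it If $u^n$ is bounded in $L^1(0,T;W^{1,1}(O))$ and $\partial_tu^n+\mathrm{div}\,\bG^n=g^n$, with $\bG^n$ and $g^n$ bounded in $L^1((0,T)\times O)$, then $u^n$ is relatively compact in $L^1((0,T)\times O)$.
\end{quote}

\noindent\textbf{Proof of Theorem \ref{thm}.} The proof occupies the remainder of this section. A superscript $n$ marks a quantity formed from the $n$th solution, and subsequences are not relabelled. Because $\mathcal H$ is Lipschitz continuous on $[\them,\infty)$, we have $\mathcal E_0^n\to\mathcal E_0$. The estimates of Section \ref{sec:est} are therefore uniform in $n$.

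\subsection{Strong convergence of the unknowns}

\textit{The probability density.} By \eqref{grad} and $\varrho^n\le N$, the sequence $\varphi^n$ is bounded in $L^1(0,T;W^{1,1}(\Omega\times D))$, and all the fluxes in \eqref{FP} are bounded in $L^1(Q\times D)$. By (S), $\varphi^n$ is relatively compact in $L^1(Q\times D)$.

\smallskip
\noindent\textit{The velocity.} Since $p>6/5$, the space $W^{1,p}_{0,\mathrm{div}}$ is compactly embedded in $L^2_{0,\mathrm{div}}$. By \eqref{grad}, \eqref{vt} and Simon's lemma, $\bv^n$ is relatively compact in $L^p(0,T;L^2(\Omega))$. By \eqref{energy}, it is then relatively compact in $L^2(Q)$.

\smallskip
\noindent\textit{The temperature.} Call $h\in C^2([0,\infty))$ a \emph{cutoff} if $h(0)=0$, $0\le h'\le1$, $h''\le0$, and $h'$ vanishes on $[k,\infty)$ for some $k$. Multiplication of \eqref{heat} by $h'(\theta^n)$ gives
\begin{equation}\label{ren}
\partial_th(\theta^n)+\divx\big(\bv^nh(\theta^n)-\kappa(\theta^n)\nabx h(\theta^n)\big)=h'(\theta^n)\sigma^n-h''(\theta^n)\kappa(\theta^n)|\nabx\theta^n|^2 .
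\end{equation}
By \eqref{source}, the right-hand side is bounded in modulus by $C_h(1+\xi^n)$. The flux and $\nabx h(\theta^n)$ are bounded by $C_h(|\bv^n|+\sqrt{\xi^n})$. By (S), $h(\theta^n)$ is relatively compact in $L^1(Q)$. If $h$ is the identity on $[0,j]$, then \eqref{thetam} gives
\[
\|\theta^n-h(\theta^n)\|_{L^1(Q)}\le\int_{\{\theta^n>j\}}\theta^n\le Cj^{1-m}.
\]
As $j$ is arbitrary, the sequence $\theta^n$ is totally bounded in $L^1(Q)$.

\smallskip
We may thus assume that \eqref{strong} holds, that the three sequences converge almost everywhere, and that $\nabx\bv^n\rightharpoonup\nabx\bv$ in $L^p(Q)$. The limit satisfies $\theta\ge\theta_*$, $\varphi\ge0$ and $\varrho\le N$. Since $\|\varphi^n-\varphi\|_{L^1(D)}\le2N$, we obtain
\begin{equation}\label{philam}
\varphi^n\to\varphi\ \text{ in }L^\lambda(Q;L^1(D)),\qquad\sqrt{\varphi^n}\to\sqrt\varphi\ \text{ in }L^\lambda(Q;L^2(D))\qquad\text{for all }\lambda<\infty.
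\end{equation}
Let $a$ be continuous on $[\theta_*,\infty)$, with $|a(s)|\le Cs^{3/4}$. By \eqref{thetam}, $m>3/2$ and Vitali's theorem, $a(\theta^n)\to a(\theta)$ in $L^{2+\delta}(Q)$ for some $\delta>0$. With \eqref{philam} and H\"older's inequality, this gives
\begin{equation}\label{coef}
a(\theta^n)\to a(\theta)\ \text{ in }L^2(Q),\qquad a(\theta^n)\sqrt{\varphi^n}\to a(\theta)\sqrt\varphi\ \text{ in }L^2(Q\times D).
\end{equation}

\subsection{Limit passage in the fluxes and in the energy inequality}

Write $\xi^n=|\bAA^n|^2+|\bB^n|^2+\int_D(|\bX^n|^2+|\bW^n|^2)$, where
\begin{equation}\label{roots}
\begin{aligned}
\bDD(\bv^n)&=\sqrt{\frac{\theta^n}{2\nu(\theta^n)}}\,\bAA^n,&\qquad\nabx\theta^n&=\frac{\theta^n}{\sqrt{\kappa(\theta^n)}}\,\bB^n,\\
\nabx\varphi^n&=\sqrt{\frac{\varphi^n}{\theta^n}}\,\bX^n,&\qquad\nabq\varphi^n+\frac{\varphi^n}{\theta^n}\nabq\cU_e+\varphi^n\nabq\cU_\eta&=\frac12\sqrt{\frac{\varphi^n}{\theta^n}}\,\bW^n,
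\end{aligned}
\end{equation}
and $\bX^n=\bW^n=\boldsymbol0$ where $\varphi^n=0$. By \eqref{energy} we may assume that $\bAA^n,\bB^n,\bX^n,\bW^n$ converge weakly in $L^2$ to some $\bAA,\bB,\bX,\bW$. Their coefficients in \eqref{roots} converge strongly in $L^2$ by \eqref{coef}; note that $s/\sqrt{\kappa(s)}\le Cs^{7/12}$ on $[\theta_*,\infty)$. Hence the right-hand sides converge weakly in $L^1$. The left-hand sides converge in the sense of distributions. Therefore \eqref{roots} \emph{remains true with the superscripts removed}. In particular, $\nabx\theta$, $\nabx\varphi$ and $\nabq\varphi$ are locally integrable functions.

The fluxes are products of the same kind:
\[
2\nu(\theta^n)\bDD(\bv^n)=\sqrt{2\nu(\theta^n)\theta^n}\,\bAA^n,\qquad\theta^n\nabx\varphi^n=\sqrt{\theta^n\varphi^n}\,\bX^n,\qquad\bJ^n=\tfrac12\sqrt{\theta^n\varphi^n}\,\bW^n,
\]
and likewise for the limit. Thus, by \eqref{coef} again,
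\begin{equation}\label{flux}
\nu(\theta^n)\bDD(\bv^n)\rightharpoonup\nu(\theta)\bDD(\bv),\qquad\theta^n\nabx\varphi^n\rightharpoonup\theta\nabx\varphi,\qquad\bJ^n\rightharpoonup\bJ\qquad\text{weakly in }L^1.
\end{equation}

The limiting form of \eqref{roots} also shows that $\xi\le|\bAA|^2+|\bB|^2+\int_D(|\bX|^2+|\bW|^2)$. So $\xi\in L^1(Q)$, and weak lower semicontinuity of the $L^2$ norm gives $\int_0^t\!\int_\Omega\xi\le\liminf\int_0^t\!\int_\Omega\xi^n$ for every $t$. Fatou's lemma gives $\mathcal E(t)\le\liminf\mathcal E^n(t)$ for a.e.\ $t$, and the right-hand side of \eqref{EI} converges. Hence the limit satisfies \eqref{EI}.

Finally, by Fatou's lemma and \eqref{source},
\[
\int_{\{\theta<k\}}Y\le\liminf_{n\to\infty}\int_{\{\theta^n\le k\}}Y^n\le C_k\qquad\text{for every }k,
\]
so $Y<\infty$ a.e.\ in $Q$. By Fubini's theorem, $\varphi(t,\bx,\cdot)\in W^{1,1}_{\mathrm{loc}}(D)$ for a.e.\ $(t,\bx)$. Consequently, \emph{Lemma \ref{lem:key} applies to the limit at almost every point of $Q$}.

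\subsection{Limit passage in the momentum and Fokker--Planck equations}

The smooth solutions satisfy \eqref{wNS} and \eqref{wFP}. The first identity in \eqref{ids} holds for them and for the limit. Hence \eqref{flux} and \eqref{coef} give
\[
\bSS^n=2\nu(\theta^n)\bDD(\bv^n)+\int_D\bJ^n\otimes\bq+\theta^n\varrho^n\bII\ \rightharpoonup\ 2\nu(\theta)\bDD(\bv)+\int_D\bJ\otimes\bq+\theta\varrho\,\bII=\bSS
\]
weakly in $L^1(Q)$, and then weakly in $L^p(Q)$ by \eqref{grad}. Moreover, $\bv^n\otimes\bv^n\rightharpoonup\bv\otimes\bv$ in $L^r(Q)$, by \eqref{strong} and Step 4. This proves \eqref{wNS}.

In \eqref{wFP}, the terms containing $\theta^n\nabx\varphi^n$ and $\bJ^n$ converge by \eqref{flux}. In the two transport terms, $\bv^n$ and $\nabx\bv^n$ converge weakly in $L^p(Q)$. They are multiplied by $\int_D\varphi^n\nabx\zeta$ and $\int_D\varphi^n\nabq\zeta\otimes\bq$, which converge strongly in $L^{p'}(Q)$ by \eqref{philam}. This proves \eqref{wFP}.

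\subsection{Limit passage in the temperature equation}

Let $h$ be a cutoff, with $h'=0$ on $[k,\infty)$. Testing \eqref{ren} with $\psi\ge0$ and discarding the nonnegative term containing $h''$, we see that the $n$th solution satisfies \eqref{wheat} for this $h$. The left-hand side and the initial term converge, by \eqref{strong} and because
\[
\kappa(\theta^n)\nabx h(\theta^n)=h'(\theta^n)\,\theta^n\sqrt{\kappa(\theta^n)}\,\bB^n
\]
is the product of a uniformly bounded, a.e.\ convergent sequence and a weakly convergent sequence in $L^2(Q)$.

Put $\omega^n:=h'(\theta^n)\psi$. This sequence is nonnegative and uniformly bounded, vanishes where $\theta^n\ge k$, and converges a.e.\ to $\omega:=h'(\theta)\psi$. By the second identity in \eqref{ids},
\[
\int_Q\omega^n\sigma^n=\int_Q\big|\sqrt{\omega^n\theta^n}\,\bAA^n\big|^2+\int_Q\omega^n\theta^n\,\bMM^n:\bDD(\bv^n)+4\int_{Q\times D}\omega^nV(\theta^n,\bq)\varphi^n,
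\]
and the same formula holds for the limit. We treat the three integrals in turn.
\begin{itemize}
\item The first is lower semicontinuous, as $\sqrt{\omega^n\theta^n}\,\bAA^n\rightharpoonup\sqrt{\omega\theta}\,\bAA$ in $L^2(Q)$.
\item The second converges, as $\omega^n\theta^n\bMM^n\to\omega\theta\bMM$ in $L^{p'}(Q)$ by \eqref{philam}.
\item The third is lower semicontinuous by Fatou's lemma. Indeed, its integrand converges a.e., and by \eqref{V} it is bounded below by $-C\varphi^n$, which converges in $L^1(Q\times D)$.
\end{itemize}
Thus $\int_Q\omega\sigma\le\liminf\int_Q\omega^n\sigma^n$, and the limit satisfies \eqref{wheat} for every cutoff $h$.

Given $k>0$, choose cutoffs $h_j$ such that $h_j'=0$ on $[k+1,\infty)$ and $h_j'\to T_k'$ pointwise. Then $h_j\to T_k$ uniformly. On the set $\{\theta\le k+1\}$ we have $\kappa(\theta)\nabx\theta\in L^2$, and $\sigma\in L^1$ by \eqref{source}. Dominated convergence therefore yields \eqref{wheat} for $h=T_k$.

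It remains to check the function spaces in Definition \ref{def}. The bounds \eqref{energy}--\eqref{vt} and those of Step 3 pass to the limit by weak lower semicontinuity, the nonlinear functions of $\theta$ being identified by a.e.\ convergence. They imply $\log\theta\in L^\infty(0,T;L^1(\Omega))$ and, as $p<m$, $\bSS-2\theta\varrho\,\bII\in L^p(Q)$. The bounds on $\mathcal F(\varphi)$ and $\cU_e\varphi$ are contained in \eqref{EI}. The assertion about $\partial_t\varphi$ follows from \eqref{wFP}, whose fluxes belong to $L^1(Q\times D)$. \hfill$\Box$

\section{Conclusions}

We have derived the weak sequential stability theorem of \cite{BMS} from two partial integrations in the configuration variable, the Aubin--Lions--Simon lemma, and lower semicontinuity. The singular potential is handled by Lemma \ref{lem:key}, a pointwise statement that serves both for the smooth solutions and for their limit. The proof does not need convexity or integrability of $U_e$, monotonicity of $U_\eta$, or simple connectedness of $\Omega$. As in \cite{BMS}, the last condition in \eqref{U} excludes the classical logarithmic FENE potential, and the theorem does not construct the approximating solutions.

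\end{document}
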